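\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}}

\title{A Short Proof of the Minimax Rates in\\ Non-stationary Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequential stochastic optimization of convex costs whose variation over $T$ epochs is at most $V_T$. Besbes, Gur and Zeevi found that the minimax regret is of order $V_T^{1/3}T^{2/3}$ or $\sqrt{V_TT}$, depending on the curvature and the feedback. We give one short proof for all three of their settings. The upper bounds follow from a one-step inequality for a moving Moreau envelope, which needs no batches or static regret bounds and loses no logarithm. The lower bounds follow from one pair of costs, a quadratic plus or minus a sine wave.
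\end{abstract}

\section{Introduction and Overview}

\textbf{Background and motivation.} Stochastic approximation, which goes back to \citet{RM51} and \citet{KW52}, minimizes an unknown cost from noisy readings of its gradient or its value. \citet{BGZ15}, henceforth BGZ, let the cost change over time, within a \emph{variation budget} $V_T$, and measure regret against an oracle that plays the current minimizer at every epoch. Their main result (their Table~1 and Theorems~2--5) is that the minimax regret is of order $V_T^{\alpha}T^{1-\alpha}$ in the following settings.\footnote{Result numbers refer to the version of arXiv:1307.5449 in which Proposition~3 is the optimal tuning of online gradient descent for convex costs.}
\begin{center}
\begin{tabular}{|c|c|c||c|}
\hline
Setting & Costs & Feedback & $\alpha$\\
\hline
(i) & convex & noisy gradient & $1/3$\\
(ii) & strongly convex & noisy gradient & $1/2$\\
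(iii) & strongly convex & noisy cost & $1/3$\\
\hline
\end{tabular}
\end{center}
For the upper bounds, BGZ restart an online algorithm in batches and combine a reduction to static regret with three separate static analyses. This route loses a logarithm in setting~(ii). For the lower bounds they use two families of costs, a fixed-point inequality between regret and information in setting~(iii), and a separate argument for budgets of order $T$.

\medskip\noindent
\textbf{Overview of the main contributions.} The rates are those of BGZ. What we add is a simpler proof, in two parts.

\emph{1. One potential gives all upper bounds.} We follow a Moreau envelope of the current optimality gap. A gradient step lowers it in proportion to the regret just incurred, up to a controlled error. A change in the cost raises it by at most twice the size of the change. A single telescoping sum then yields all three rates.

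\emph{2. One pair of costs gives all lower bounds.} Our two costs are close in value and in gradient at \emph{every} action. The information in an observation is therefore bounded regardless of the policy, and one calculation covers both kinds of feedback and every budget.

Besides elementary convexity, the proof uses only Pinsker's inequality and the chain rule for relative entropy.

\medskip\noindent
\textbf{Relation to literature.} Our policies are standard: projected gradient descent \citep{Zin03}, with the one-point gradient estimate of BGZ when only costs are observed (cf.\ \citealt{FKM05}). BGZ already prove that a constant step is rate optimal in setting~(i), by introducing batches into the analysis. They also announce, in their \S5.1, that the logarithm in setting~(ii) can be removed; as we recall, another version of their paper does this with a constant step. Later work retains restarts or regret bounds on intervals. \citet{CWW19} treat other norms of variation, \citet{ZYJZ18} and \citet{Wan22} adapt to an unknown budget, and \citet{LBZRA25} study cost feedback and the role of the dimension.

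The Moreau envelope was used as a potential for stochastic gradient methods by \citet{DD19}. \citet{CDLWZ25} use the envelope of an arbitrary fixed function to analyze online gradient descent. We borrow their device of testing the envelope at the new iterate with the old proximal point. For smooth costs and exact gradients, \citet{ZZ21} and \citet{WZS23} charge changes in the optimality gap itself to the variation budget. Our observation is that the envelope of the moving gap can be charged in the same way, and that it suffices to form it over past minimizers. This handles noise without smoothness, and it accommodates the localized variation that BGZ use for strongly convex costs. We have not found this argument in earlier work.

The lower bound keeps the idea of BGZ of posing a two-point testing problem in each batch. Bounded, rescaled perturbations of a quadratic come from the stationary theory; see \citet{PT90}, \citet{Sha13} and \citet{APT20}. In the non-stationary problem, \citet{CWW19} use localized spline perturbations together with Fano's inequality. The sine wave is an explicit variant of these constructions that serves all three settings.

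\medskip\noindent
\textbf{Structure of the paper.} \S\ref{sec:prob} sets up the model. \S\ref{sec:principles} states two general principles, and \S\ref{sec:rates} states the theorem that they yield. \S\ref{sec:rem} has some remarks. The complete proof is in Appendix~\ref{app:main}. Appendix~\ref{app:restart}, which that proof does not use, recovers the guarantees for the particular restarting policies of BGZ.

\section{Problem Formulation}\label{sec:prob}

\textbf{Preliminaries and admissible policies.} Fix a convex compact set $\X\subset\mathbb{R}^d$ of diameter $D$, and positive constants $G,H,\nu,M$. Write $\mathbf{B}_\nu(x)$ for the closed Euclidean ball and $P_K$ for the Euclidean projection on $K$. The set $\X_\nu=\{x:\mathbf{B}_\nu(x)\subseteq\X\}$ is closed and convex.

The class $\mathcal{F}$ consists of the sequences $f=(f_1,\dots,f_T)$ of differentiable convex costs such that $|f_t|\le G$ and $\|\nabla f_t\|\le G$ on $\X$, and $f_t$ has a minimizer $x_t^*\in\X_\nu$. The subclass $\mathcal{F}_s$ also requires $H\mathbf{I}_d\preceq\nabla^2f_t\preceq G\mathbf{I}_d$ on $\X$.

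A policy $\pi$ chooses $X_t\in\X$ as a measurable function of a random seed $U$ and the earlier feedback $\phi_1,\dots,\phi_{t-1}$. Given these variables, $\phi_t$ has second moment at most $M^2$, and its mean is $\nabla f_t(X_t)$ under gradient feedback and $f_t(X_t)$ under cost feedback.

\medskip\noindent
\textbf{Temporal uncertainty and regret.} Let $1\le V_T\le T$ and put $\rho=V_T/T$. Define
\[
\mathrm{Var}(f;A)=\sum_{t=1}^{T-1}\sup_{x\in A}|f_{t+1}(x)-f_t(x)|.
\]
In setting~(i), the uncertainty set is $\mathcal{V}=\{f\in\mathcal{F}:\mathrm{Var}(f;\X)\le V_T\}$. In settings~(ii) and~(iii) it is $\mathcal{V}=\{f\in\mathcal{F}_s:\mathrm{Var}(f;\X^*)\le V_T\}$, where $\X^*$ is the convex hull of $x_1^*,\dots,x_T^*$. The optimality gap and the regret are
\[
\ell_t(x)=f_t(x)-f_t(x_t^*),\qquad
\mathcal{R}^\pi(\mathcal{V},T)=\sup_{f\in\mathcal{V}}\ \E\sum_{t=1}^T\ell_t(X_t).
\]

\noindent
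\textbf{Conditions for the lower bounds.} The following noise condition is Assumptions~1 and~2 of BGZ. Here $\mathcal{K}$ denotes the Kullback--Leibler divergence.

\begin{assumption}\textbf{\textup{(Feedback structure)}}\label{ass:noise}
The feedback equals its mean plus $\xi_t$, where the $\xi_t$ are iid and independent of $U$. There is a constant $\tilde C$ such that $\mathcal{K}\big(\mathrm{law}(\xi_1)\,\|\,\mathrm{law}(\xi_1+y)\big)\le\tilde C\|y\|^2$ for all $y$.
\end{assumption}

A lower bound also needs class constants that leave nature some room, since otherwise the class may be empty or the minimizer known. We call the constants \emph{non-degenerate} if, after a translation, $\mathbf{B}_{\nu+r}(0)\subseteq\X$ for some $r>0$ and, in settings~(ii) and~(iii),
\[
G>H\Lambda,\qquad\text{where }\Lambda=\max\Big\{1,\ \max_{x\in\X}\|x\|^2\Big\}.
\]
BGZ leave this point implicit. They prove their lower bounds for $\X=[0,1]$ and $\nu<1/2$, with $H\le1$ and $G\ge2$ in the strongly convex settings. All of these constants are non-degenerate.

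\section{General Principles for Bounding the Regret}\label{sec:principles}

\textbf{What gradient steps achieve.} The first principle allows the search direction to be biased. We write $\E_t$ for expectation given the iterates $Z_1,\dots,Z_t$.

\begin{prop}\textbf{\textup{(Tracking inequality)}}\label{prop:up}
Suppose that $\mathrm{Var}(f;\{x_1^*,\dots,x_T^*\})\le V_T$, and let $K\subseteq\X$ be a closed convex set containing every $x_t^*$. Let $Z_1\in K$ and $Z_{t+1}=P_K(Z_t-\eta g_t)$, where $\eta>0$ and, for some constants $S$ and $b$,
\begin{equation}\label{eq:dir}
\E_t\|g_t\|^2\le S,\qquad
\langle\E_tg_t,\,Z_t-u\rangle\ge f_t(Z_t)-f_t(u)-b\quad\text{for all }u\in K.
\end{equation}
Then for every $\mu>0$,
\begin{equation}\label{eq:track}
\E\sum_{t=1}^T\Big(\ell_t(Z_t)-\mu\|Z_t-x_t^*\|^2\Big)
\ \le\ \frac{D^2}{2\eta}+\frac{V_T}{\mu\eta}+T\Big(\frac{\eta S}{2}+b\Big).
\end{equation}
\end{prop}

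\noindent
\textbf{Key ideas behind the proof.} The usual potential $\|z-x_t^*\|^2$ behaves well under a gradient step, but it can jump when the cost barely changes. The gap $\ell_t(z)$ is stable under changes of the cost, but a noisy step need not lower it. The envelope
\begin{equation}\label{eq:pot}
\Phi_t(z)=\min_{u\in\{x_1^*,\dots,x_t^*\}}\big\{\ell_t(u)+\mu\|z-u\|^2\big\}
\end{equation}
has both good properties. The price is the term $\mu\|Z_t-x_t^*\|^2$ in \eqref{eq:track}. For convex costs we make it small through $\mu$, and for strongly convex costs we absorb it in $\ell_t(Z_t)$.

\medskip\noindent
\textbf{What no policy achieves.} The second principle concerns two costs that look alike at every action but have no good action in common.

\begin{prop}\textbf{\textup{(Two indistinguishable costs)}}\label{prop:low}
Let Assumption~\ref{ass:noise} hold. Let $f^+$ and $f^-$ be costs whose gaps $\ell^\pm=f^\pm-\min_\X f^\pm$ satisfy $\ell^++\ell^-\ge\gamma>0$ on $\X$, and whose mean feedbacks differ by at most $\delta$ in norm at every action. Let $n\ge1$ be an integer with $(n-1)\tilde C\delta^2\le1/2$. Then every policy has expected regret at least $\gamma T/4$ on some sequence in $\{f^+,f^-\}^T$ that switches at most $T/n$ times.
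\end{prop}

\section{Rate Optimality: The Convex and Strongly Convex Cases}\label{sec:rates}

\noindent\rule{\linewidth}{0.4pt}\\
\textbf{Constant-step policy.} Start at any $Z_1\in K$ and update $Z_{t+1}=P_K(Z_t-\eta g_t)$.
\begin{enumerate}
\item \emph{Gradient feedback.} Take $K=\X$, with $\eta=\rho^{1/3}$ in setting~(i) and $\eta=\rho^{1/2}$ in setting~(ii). Play $X_t=Z_t$ and set $g_t=\phi_t$.
\item \emph{Cost feedback.} Take $K=\X_\nu$, $\eta=\rho^{2/3}$ and $h=\nu\rho^{1/6}\le\nu$. Draw $\psi_t$ independently and uniformly from the signed coordinate vectors $\pm e_1,\dots,\pm e_d$. Play $X_t=Z_t+h\psi_t\in\X$ and set $g_t=(d/h)\,\phi_t\psi_t$.
\end{enumerate}
\noindent\rule{\linewidth}{0.4pt}

\begin{theorem}\textbf{\textup{(Minimax regret)}}\label{thm:main}
In each of the settings \textup{(i)--(iii)}, the following hold for all $1\le V_T\le T$, with positive constants $\bar C$ and $C$ that do not depend on $T$ or $V_T$.
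\begin{enumerate}
\item The constant-step policy satisfies $\mathcal{R}^\pi(\mathcal{V},T)\le\bar C\,V_T^{\alpha}T^{1-\alpha}$.
\item Under Assumption~\ref{ass:noise}, and for non-degenerate class constants, every policy satisfies $\mathcal{R}^\pi(\mathcal{V},T)\ge C\,V_T^{\alpha}T^{1-\alpha}$.
\end{enumerate}
\end{theorem}

\noindent
\textbf{Key ideas in the proof of Theorem~\ref{thm:main}.} Part~1 is a substitution into \eqref{eq:track}. For Part~2 we apply Proposition~\ref{prop:low} to
\begin{equation}\label{eq:pair}
f^\pm(x)=\frac a2\|x\|^2\pm\epsilon\sin\frac{\langle e_1,x\rangle}{w},
\end{equation}
with $\epsilon$ of order $aw^2$. Both the regret per epoch and the variation per switch are of order $\epsilon$. Nature must switch about once in $\delta^{-2}$ epochs, so the budget allows $\epsilon\delta^2\asymp\rho$. In settings~(i) and~(iii) one has $\delta\asymp\epsilon$, which gives $\epsilon\asymp\rho^{1/3}$. In setting~(ii), curvature forces $w\asymp\sqrt\epsilon$, so $\delta\asymp\sqrt\epsilon$ and $\epsilon\asymp\rho^{1/2}$.

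\section{Concluding Remarks}\label{sec:rem}

\textbf{Where variation is measured.} The upper bounds use the variation only at the minimizers, while the sequences in the lower bounds respect the budget on all of $\X$. The three rates are therefore the same for variation measured on any set in between.

\medskip\noindent
\textbf{Adaptive choice of costs.} The potential $\Phi_t$ involves no future costs. Part~1 thus remains valid when nature selects $f_t$ after seeing the first $t-1$ epochs, subject to the budget on every path. One only adds $f_1,\dots,f_t$ to the conditioning in $\E_t$ and takes the expectation of the variation terms.

\medskip\noindent
\textbf{Knowledge of the budget.} As in BGZ, the policy is tuned with $V_T$. We have not tried to optimize the constants or their dependence on $d$.

\appendix
\numberwithin{equation}{section}

\section{Proofs of main results}\label{app:main}

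\paragraph{Proof of Proposition~\ref{prop:up}.}
Set $f_{T+1}=f_T$ and $x_{T+1}^*=x_T^*$. Let $v_t=\max_s|f_{t+1}(x_s^*)-f_t(x_s^*)|$, so that $\sum_{t=1}^Tv_t\le V_T$. For every $u\in\{x_1^*,\dots,x_T^*\}$,
\begin{equation}\label{eq:drift}
\ell_{t+1}(u)\ \le\ f_t(u)-f_t(x_{t+1}^*)+2v_t\ \le\ \ell_t(u)+2v_t.
\end{equation}
Now let $u$ be the first point attaining the minimum in \eqref{eq:pot} at $z=Z_t$; it is a function of $Z_t$. Since $x_t^*$ competes in that minimum,
\begin{equation}\label{eq:prox}
\ell_t(u)\ \le\ \Phi_t(Z_t)\ \le\ \mu\|Z_t-x_t^*\|^2.
\end{equation}
The same $u$ competes in $\Phi_{t+1}(Z_{t+1})$, and projection on $K$ does not increase the distance to $u$. Hence
\begin{align*}
\E_t\Phi_{t+1}(Z_{t+1})
&\stackrel{(a)}{\le}\ell_t(u)+2v_t+\mu\,\E_t\|Z_t-\eta g_t-u\|^2\\
&\stackrel{(b)}{\le}\Phi_t(Z_t)+2v_t-2\mu\eta\big(\ell_t(Z_t)-\ell_t(u)-b\big)+\mu\eta^2S,
\end{align*}
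where $(a)$ uses \eqref{eq:drift}, and $(b)$ expands the square and uses \eqref{eq:dir}. Bound $\ell_t(u)$ by \eqref{eq:prox}, take expectations and sum over $t$. Since $\Phi_1(Z_1)\le\mu D^2$ and $\Phi_{T+1}\ge0$, division by $2\mu\eta$ gives \eqref{eq:track}.\qed

\paragraph{Proof of Proposition~\ref{prop:low}.}
Split the horizon into consecutive batches of $n$ epochs, the last possibly shorter. We choose one sign per batch, in order, so there are at most $\lceil T/n\rceil-1\le T/n$ switches.

Suppose that the earlier signs are fixed and that the current batch ends at epoch $\tau$. Let $\mathbb{P}^\pm$ be the laws of $(U,\phi_1,\dots,\phi_{\tau-1})$ under the two choices of its sign. By the chain rule, $\mathcal{K}(\mathbb{P}^+\|\mathbb{P}^-)$ is the sum of the expected divergences between the conditional laws of the successive coordinates. The terms before the batch vanish. At most $n-1$ terms remain, and each is at most $\tilde C\delta^2$ by Assumption~\ref{ass:noise}. So $\mathcal{K}(\mathbb{P}^+\|\mathbb{P}^-)\le1/2$, and Pinsker's inequality \citep[Lemma~2.5]{Tsy09} gives
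\[
\int\min\{d\mathbb{P}^+,d\mathbb{P}^-\}\ \ge\ 1-\sqrt{\mathcal{K}(\mathbb{P}^+\|\mathbb{P}^-)/2}\ \ge\ \frac12 .
\]
Each action $X_t$ in the batch is a function of $(U,\phi_1,\dots,\phi_{\tau-1})$, and therefore
\[
\E^+\ell^+(X_t)+\E^-\ell^-(X_t)\ \ge\ \int(\ell^++\ell^-)(X_t)\,\min\{d\mathbb{P}^+,d\mathbb{P}^-\}\ \ge\ \frac\gamma2 .
\]
Summing over the batch shows that one of the signs yields expected regret at least $\gamma/4$ times the length of the batch. Choose that sign. Later choices do not affect this regret, because the policy is non-anticipating.\qed

\paragraph{Proof of Theorem~\ref{thm:main}. Part 1.}
Note that $V_T^\alpha T^{1-\alpha}=T\rho^\alpha$. Under gradient feedback, convexity gives \eqref{eq:dir} with $S=M^2$ and $b=0$.

\smallskip
\textbf{Setting (i).} Take $\mu=\eta=\rho^{1/3}$ in \eqref{eq:track}. Since $\|Z_t-x_t^*\|\le D$ and $1/\eta\le V_T/\eta^2=T\rho^{1/3}$, the regret is at most $(3D^2/2+1+M^2/2)\,T\rho^{1/3}$.

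\smallskip
\textbf{Setting (ii).} Strong convexity gives $\frac H4\|z-x_t^*\|^2\le\frac12\ell_t(z)$. With $\mu=H/4$ and $V_T\ge1$, inequality \eqref{eq:track} therefore yields
\begin{equation}\label{eq:sc}
\E\sum_{t=1}^T\ell_t(Z_t)\ \le\ T\Big[\Big(D^2+\frac8H\Big)\frac\rho\eta+\eta S+2b\Big].
\end{equation}
For $\eta=\rho^{1/2}$ this equals $(D^2+8/H+M^2)\,T\rho^{1/2}$.

\smallskip
\textbf{Setting (iii).} Here $S=d^2M^2/h^2$. By Taylor's theorem,
\[
0\ \le\ f_t(Z_t\pm he_k)-f_t(Z_t)\mp h\,\partial_kf_t(Z_t)\ \le\ Gh^2/2 .
\]
This has two consequences. First, $\E_t\ell_t(X_t)\le\ell_t(Z_t)+Gh^2/2$. Second, the $k$th coordinate of $\E_tg_t$, namely $[f_t(Z_t+he_k)-f_t(Z_t-he_k)]/(2h)$, is within $Gh/4$ of $\partial_kf_t(Z_t)$. Strong convexity then gives
\[
\langle\E_tg_t,Z_t-u\rangle-\big(f_t(Z_t)-f_t(u)\big)
\ \ge\ \frac H2\|Z_t-u\|^2-\frac{\sqrt d\,Gh}{4}\|Z_t-u\|
\ \ge\ -\frac{dG^2h^2}{32H}.
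\]
So \eqref{eq:dir} holds with $b=dG^2h^2/(32H)$. By \eqref{eq:sc}, the regret is at most a constant times $T(\rho/\eta+\eta/h^2+h^2)$, which equals $(1+\nu^{-2}+\nu^2)\,T\rho^{1/3}$.

\paragraph{Part 2.} \textbf{Step 1 (The two costs).}
In setting~(i), let $\theta=1/2$. In settings~(ii) and~(iii), use $G>H\Lambda$ to fix $\theta\in(0,1)$ with $\frac{1+\theta}{1-\theta}H\Lambda\le G$. Consider the costs \eqref{eq:pair} with
\begin{equation}\label{eq:par}
\epsilon=\theta aw^2,\qquad 0<w\le r,\qquad 0<(1+\theta)a\Lambda\le G .
\end{equation}
Their Hessians lie between $(1-\theta)a\mathbf{I}_d$ and $(1+\theta)a\mathbf{I}_d$. Since $w^2\le\Lambda$, their values and gradients on $\X$ are bounded by $(1+\theta)a\Lambda\le G$. At the minimizer of either cost over $\mathbb{R}^d$ the gradient vanishes, so $a\|x\|\le\epsilon/w$. This gives $\|x\|\le\theta w\le r$, and hence $x\in\X_\nu$. Thus every sequence of these costs is in $\mathcal{F}$, and it is in $\mathcal{F}_s$ if $a=H/(1-\theta)$.

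Since $\sin\theta\ge5\theta/6$, we have $\min_\X f^\pm\le f^\pm(\mp\theta we_1)=\epsilon(\theta/2-\sin\theta)\le-\theta\epsilon/3$. Also $f^++f^-\ge0$, so
\[
\ell^++\ell^-\ \ge\ \gamma:=2\theta\epsilon/3\qquad\text{on }\X .
\]

\textbf{Step 2 (Tuning).} Set $\epsilon=c\rho^\alpha$ and $n=\lceil\rho^{\alpha-1}\rceil$, where $c\in(0,1/2]$ is a small constant. In setting~(i), fix $w=r$ and solve $\epsilon=\theta aw^2$ for $a$. In settings~(ii) and~(iii), fix $a=H/(1-\theta)$ and solve for $w$. As $\epsilon\le c$, a small $c$ ensures \eqref{eq:par} for all $\rho\le1$.

At every action, the two gradients differ by at most $2\epsilon/w$ and the two values by at most $2\epsilon$. In the three settings we may therefore take, respectively,
\[
\delta^2=4c^2r^{-2}\rho^{2/3},\qquad \delta^2=4\theta ac\,\rho^{1/2},\qquad \delta^2=4c^2\rho^{2/3}.
\]
Each is at most a constant times $c\rho^{1-\alpha}$, while $n-1\le\rho^{\alpha-1}$. Hence $(n-1)\tilde C\delta^2\le1/2$ for small $c$, again for all $\rho\le1$. Proposition~\ref{prop:low} now gives a sequence with expected regret at least $\gamma T/4=(\theta c/6)\,T\rho^\alpha$. Its variation on all of $\X$ is at most $2\epsilon T/n\le2c\,T\rho\le V_T$, so it belongs to $\mathcal{V}$.\qed

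\section{Additional results: the restarting policies}\label{app:restart}

BGZ state their upper bounds for policies that restart every $\Delta$ epochs. For completeness we derive those statements too. The argument here condenses those of BGZ and \citet{HAK07}, and we claim no novelty for it.

\medskip\noindent
\textbf{The reduction.} In each batch, let $u$ be the minimizer at its first epoch. Iterating \eqref{eq:drift} shows that, throughout the batch, $\ell_t(u)$ is at most twice the sum of the $v_s$ over the batch. So if $\E\sum(f_t(X_t)-f_t(u))\le\mathcal{G}(\Delta)$ on every batch, then
\begin{equation}\label{eq:restart}
\mathcal{R}^\pi(\mathcal{V},T)\ \le\ \lceil T/\Delta\rceil\,\mathcal{G}(\Delta)+2\Delta V_T .
\end{equation}
This is their Proposition~2. The bound is $o(T)$ if $\mathcal{G}(\Delta)=o(\Delta)$, $\Delta\to\infty$ and $\Delta=o(T/V_T)$, which is their Theorem~1.

\medskip\noindent
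\textbf{The subroutines.} Number the epochs of a batch by $k=1,2,\dots$, and allow $\eta,S,b,h$ and $K$ to depend on $k$. Suppose that the second inequality in \eqref{eq:dir} holds with an extra term $\frac\kappa2\|Z_k-u\|^2$ on the right, where $\kappa\ge0$. With $A_k=\E\|Z_k-u\|^2$, expanding the square gives
\[
\E f_k(Z_k)-f_k(u)\ \le\ \frac{A_k-A_{k+1}}{2\eta_k}-\frac\kappa2A_k+\frac{\eta_kS_k}2+b_k .
\]
If $1/\eta_{k+1}-1/\eta_k\le\kappa$, the sum over the batch is at most $D^2/(2\eta_1)+\sum_k(\eta_kS_k/2+b_k)$.
\begin{itemize}
\item In setting~(i), $\kappa=0$ and a constant step proportional to $\Delta^{-1/2}$ give $\mathcal{G}(\Delta)=O(\sqrt\Delta)$.
\item In setting~(ii), $\kappa=H$ and $\eta_k=1/(Hk)$, or $1/(H(k+1))$, give $\mathcal{G}(\Delta)=O(\log(1+\Delta))$.
\item In setting~(iii), their estimated gradient step corresponds to $\eta_k=2/(Hk)$, $h_k=\min\{\nu,(2d/(Hk))^{1/4}\}$ and $K_k=\X_{h_k}$, started in $\X_{h_1}$. Spending only half of the curvature on the bias gives $\kappa=H/2$ and $b_k=dG^2h_k^2/(16H)$. Then $\eta_kS_k$, $b_k$ and the perturbation cost $Gh_k^2/2$ are all $O(k^{-1/2})$, so $\mathcal{G}(\Delta)=O(\sqrt\Delta)$.
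\end{itemize}
With $\Delta=\lceil\rho^{-2/3}\rceil$, inequality \eqref{eq:restart} gives $O(V_T^{1/3}T^{2/3})$ in settings~(i) and~(iii). With $\Delta=\lceil\rho^{-1/2}\rceil$, it gives $O(\sqrt{V_TT}\log(1+T/V_T))$ in setting~(ii).\footnote{This is the batch size in the proof of their Theorem~4. The statement of that theorem prints a batch size with an additional factor $\sqrt{\log T}$.} These are the upper bounds of their Theorems~3--5.

\end{document}
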